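\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Gm}{\mathbf{G}_{\mathrm m}}
\newcommand{\HO}{\mathrm{H}}
\newcommand{\pH}{{}^{p}\mathrm{H}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\SL}{\mathscr{L}}
\newcommand{\SP}{\mathscr{P}}
\newcommand{\Fg}{\mathfrak{g}}
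\newcommand{\Fh}{\mathfrak{h}}
\newcommand{\cms}{/\!\!/}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\MMHM}{\mathrm{MMHM}}

\title{A short proof of cohomological integrality for symmetric quotient stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the sheafified cohomological integrality theorem for the quotient of a smooth affine symmetric variety by a connected reductive group, with or without an invariant function. The proof treats one support of the decomposition theorem at a time. At a general point of a support, parabolic induction is multiplication by a ratio of Euler classes, and a dimension count in rank one shows that every class carried by the support is divisible by this ratio. We use neither the integrality theorem for representations, nor a smallness estimate, nor approximation by proper maps. The same argument identifies the BPS sheaves with intersection complexes.
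\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The cohomology of a quotient stack is usually infinite-dimensional. Cohomological integrality reconstructs it by parabolic induction from finitely many finite-dimensional pieces. For symmetric quivers, this was conjectured by Kontsevich and Soibelman \cite{KS11} and proved by Efimov \cite{Efi12}. The pieces were identified with intersection cohomology by Meinhardt and Reineke \cite{MR19}, and Davison and Meinhardt \cite{DM20} obtained a statement for sheaves which allows a potential.

Hennecart extended the theory to symmetric representations of reductive groups \cite{Hen24a} and then, at the level of mixed Hodge modules, to smooth affine symmetric varieties \cite{Hen24b}. The purpose of this paper is to derive the main theorem of \cite{Hen24b} directly from the classical facts listed in \S\ref{section:classical}.

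\subsection{Main results}
Let $G$ be a connected complex reductive group with maximal torus $T$ and Weyl group $W$. Let $X$ be a smooth affine $G$-variety. Since its components can be treated separately, we take $X$ connected. Put $Y=X\cms G$ and $d=\dim X-\dim G$. We write $\pi$ for both $X\to Y$ and $X/G\to Y$, and set
\[
 \CH=\pi_*\Q_{X/G}\otimes\SL^{-d/2}.
\]

\subsubsection{Semisimplicity and supports}
A cocharacter $\lambda$ of $T$ and a connected component $X^\lambda_\alpha$ of its fixed locus define a pair $\sigma=(X_\sigma,L_\sigma)\coloneqq(X^\lambda_\alpha,G^\lambda)$. Following \cite{Hen24b}, we call such pairs \emph{partitions}. They form a finite $W$-set $\SP$. To $\sigma\in\SP$ we attach:
\begin{itemize}
 \item the analogues $Y_\sigma,d_\sigma,\pi_\sigma,\CH_\sigma$ of $Y,d,\pi,\CH$ for the $L_\sigma$-variety $X_\sigma$;
 \item the finite map $\imath_\sigma\colon Y_\sigma\to Y$ and its image $Z_\sigma$;
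 \item the largest central torus $A_\sigma\subset L_\sigma$ acting trivially on $X_\sigma$, its dimension $a_\sigma$, and the polynomial ring $S_\sigma=\HO^*(\pt/A_\sigma)$;
 \item the quotient $W_\sigma$ of the stabilizer of $\sigma$ in $W$ by the Weyl group of $L_\sigma$.
\end{itemize}
A point $x\in X_\sigma$ is \emph{stable} if $L_\sigma x$ is closed and $x$ has finite stabilizer in $L_\sigma/A_\sigma$. The partition $\sigma$ is \emph{stable} if $X_\sigma$ has a stable point.

\begin{theorem}[= Propositions~\ref{proposition:purity} and \ref{proposition:supports}]
The complex $\CH$ is pure, hence semisimple. The support of each of its simple summands is $Z_\sigma$ for some stable partition $\sigma$.
\end{theorem}

\subsubsection{Sheafified cohomological integrality}
The variety $X$ is \emph{symmetric} if, whenever $Gx$ is closed, $T_xX$ is a self-dual representation of a maximal torus of $G_x$. In this case there are sign characters $\varepsilon_\sigma$ of $W_\sigma$ and induction morphisms $\Ind_\sigma\colon(\imath_\sigma)_*\CH_\sigma\to\CH$ (\S\ref{section:induction}). Define
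\begin{equation}\label{equation:bps}
 \CP_\sigma=\begin{cases}\IC(Y_\sigma)\otimes\SL^{a_\sigma/2}&\text{if $\sigma$ is stable,}\\0&\text{otherwise.}\end{cases}
\end{equation}
This object lies in a single cohomological degree and depends only on the $L_\sigma$-variety $X_\sigma$.

\begin{theorem}[= Theorem~\ref{theorem:main}, Corollary~\ref{corollary:lowest} and Proposition~\ref{proposition:uniqueness}]\label{theorem:mainintro}
Let $X$ be symmetric. Then $\CP_\sigma$ is a direct summand of $\CH_\sigma$, namely its part in degrees $\leq a_\sigma$, and induction gives an isomorphism
\begin{equation}\label{equation:main}
 \bigoplus_{\sigma\in\SP/W}\bigl((\imath_\sigma)_*\CP_\sigma\otimes S_\sigma\bigr)^{\varepsilon_\sigma}\xrightarrow{\ \sim\ }\CH
\end{equation}
in $\mathcal D^+(\MMHM(Y))$, where the superscript denotes the isotypic component for $W_\sigma$. The existence of such isomorphisms for all pairs $(X_\sigma,L_\sigma)$ determines the objects $\CP_\sigma$ up to isomorphism.
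\end{theorem}

This contains Theorem~1.5 and Proposition~1.6 of \cite{Hen24b}. In the notation of that paper, $A_\sigma=G^\circ_{(\lambda,\alpha)}$, $S_\sigma=\HO^*(\pt/G_{(\lambda,\alpha)})$ and $W_\sigma=\overline W_{(\lambda,\alpha)}$.

Here is the idea of the proof. The nonzero terms on the left of \eqref{equation:main} have distinct strict supports $Z_\sigma$, so each can be tested at a general point $y\in Z_\sigma$. The stalk $\CH_y$ embeds in $S_\sigma$, and induction multiplies by an explicit rational function $k_\sigma$ (Proposition~\ref{proposition:formula}). This gives injectivity. Surjectivity says that a germ supported on $Z_\sigma$ is divisible by $k_\sigma$. That can be checked one linear factor at a time, where it reduces to a codimension bound (Proposition~\ref{proposition:divisibility}).

\subsubsection{The critical case}
Let $f$ be a $G$-invariant regular function on $X$. We use the same letter for the functions it induces on $Y$ and on $Y_\sigma$.

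\begin{theorem}[= Theorem~\ref{theorem:critical}]\label{theorem:criticalintro}
If $X$ is symmetric, induction gives an isomorphism
\begin{equation}\label{equation:critical}
 \bigoplus_{\sigma\in\SP/W}\bigl((\imath_\sigma)_*\varphi^p_f\CP_\sigma\otimes S_\sigma\bigr)^{\varepsilon_\sigma}\xrightarrow{\ \sim\ }\pi_*\varphi^p_f\Q_{X/G}\otimes\SL^{-d/2}.
\end{equation}
\end{theorem}
This is \cite[Theorem~1.7]{Hen24b}. The statements for vector spaces follow by taking hypercohomology. We do not revisit the applications to $0$-shifted symplectic stacks given in that paper.

\subsection{Connection to other works}
Theorems~\ref{theorem:mainintro} and \ref{theorem:criticalintro} are known, and our contribution is the proof.

The original proof \cite{Hen24b} starts from the algebraic integrality theorem for representations \cite{Hen24a}. It transports that theorem along \'etale slices, which requires comparing the partitions, Weyl groups, characters and inductions of $X$ with those of a slice.

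Bu, Davison, Ib\'a\~nez N\'u\~nez, Kinjo and P\u adurariu \cite{BDIKP25} prove the theorem, with the formula \eqref{equation:bps} conjectured in \cite{Hen24b}, under an orthogonality hypothesis. They combine a smallness estimate with a reduction to classifying stacks by vanishing cycles. Hennecart and Kinjo \cite{HK25} remove the hypothesis, using in addition the degree bound of \cite{Hen24a} and an asymptotic study of induction. These two papers treat more general stacks than we do.

All three proofs obtain purity from approximation by proper maps \cite{Hen24b,Kin24}. None of these steps is needed here. Purity is read off from stalks, slices are used only to compute a stalk and a codimension, and the isomorphism \eqref{equation:main} is proved without any inductive argument.

The earlier argument closest in spirit is that of P\u adurariu \cite[Theorem~1.2]{Pad21}. Under a dimension hypothesis, he uses the decomposition theorem to split the cohomology of a symmetric stack into its lowest perverse piece and the span of all proper inductions. Kiem \cite{Kie04} had earlier located the intersection cohomology of certain quotients inside equivariant cohomology by restricting to fixed loci.

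Several of our tools are also borrowed. Lemma~\ref{lemma:generic} is the standard observation behind the intersection forms of \cite{dCM05}. Proposition~\ref{proposition:formula} is a local form of the shuffle formulas of \cite{KS11,Hen24a}, and $k_\sigma$ and $\varepsilon_\sigma$ come from \cite{Hen24a,Hen24b}. Reduction to subtori of codimension one goes back to Chang and Skjelbred \cite{CS74}.

\subsection{Notations and conventions}
\begin{itemize}
 \item Varieties are complex, and cohomology has rational coefficients. Neighbourhoods are analytic. A \emph{very general} point is one outside a suitable countable union of proper closed subvarieties.
 \item We use monodromic mixed Hodge modules as in \cite[\S2]{DM20}, and $\SL=\HO^*_{\mathrm c}(\mathbf A^1)$. In the proof of \eqref{equation:main}, every object is an ordinary complex of mixed Hodge modules tensored with a power of $\SL^{1/2}$. The cohomology functors are written $\pH^i$, and $\IC$ has degree $0$ and weight $0$. Isomorphisms can be detected on the underlying constructible complexes.
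 \item In any bounded range of degrees, direct images from $X/G$ are computed on $X\times^GE$. Here $E$ is an open subset of a representation, on which $G$ acts freely and whose complement has large codimension.
 \item $\CF_y$ is the total cohomology of the stalk of $\CF$ at $y$. A germ $c\in\CF_y$ is \emph{supported on} a closed set $Z$ if it is represented by a class on a neighbourhood $U$ of $y$ which vanishes on $U\smallsetminus Z$.
 \item If $c$ is an equivariant class and $z$ is a point fixed by a torus $A$, then $c(z)\in\HO^*(\pt/A)$ is the restriction of $c$ to $z$. For a representation $V$ of $A$, we let $e(V)\in\HO^*(\pt/A)$ be the product of its nonzero weights.
\end{itemize}

\section{Classical results used in the proof}\label{section:classical}

In (C2) and (C3), $H$ is a reductive group, possibly disconnected, acting on an affine variety $V$.

\begin{enumerate}[label=(C\arabic*),leftmargin=*]
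 \item \emph{Slices} \cite{Lun73}. Suppose that $Gx\subset X$ is closed. Then $G_x$ is reductive, and $\pi(x)$ has a basis of neighbourhoods $U$ with $\pi^{-1}(U)\cong G\times^{G_x}\Omega$. Here $\Omega$ is a $G_x$-stable star-shaped open subset of $T_xX/T_x(Gx)$, and $x$ corresponds to $[1,0]$.

 \item \emph{Fixed points} \cite{Lun75}. Let $A\subset H$ be a torus. The map $V^A\cms Z_H(A)\to V\cms H$ is finite. A point of $V^A$ has a closed $H$-orbit if and only if it has a closed $Z_H(A)$-orbit. (Luna uses the normalizer of $A$, in which $Z_H(A)$ has finite index.)

 \item \emph{Hilbert--Mumford criterion} \cite[Theorem~1.4]{Kem78}. For every $v\in V$ there is a one-parameter subgroup $\mu$ of $H$ such that $\lim_{t\to0}\mu(t)v$ exists and has a closed orbit.

 \item \emph{Weights} \cite[\S\S4.5--4.6]{Sai90}. For bounded complexes of mixed Hodge modules on varieties, direct images $g_*$ preserve lower bounds on weights. A complex has weights $\leq0$ if and only if all its stalks do. Truncation for the ordinary $t$-structure on constructible complexes lifts to mixed Hodge modules. A pure complex is a direct sum of shifted simple objects.

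 \item \emph{Localization} \cite[\S4]{Qui71}, \cite[\S3]{AB84}. Let $p\colon M'\to M$ be a proper map of smooth varieties, equivariant for a torus $A$, and let $x\in M^A$. Suppose that $(M')^A\to M^A$ is a local isomorphism at each point above $x$. If $c$ is an equivariant class on the preimage of an invariant neighbourhood of $x$, then
 \[
  (p_*c)(x)=\sum_{m\in p^{-1}(x)^A}\frac{e(T_xM)}{e(T_mM')}\,c(m).
 \]

 \item \emph{The Kempf--Ness retraction} \cite{Nee85,Sch89}, used only in \S\ref{section:critical}. Let $K\subset G$ be a maximal compact subgroup. There is a $K$-equivariant deformation retraction of $X$, preserving the fibres of $\pi$, onto a closed subset $R$ which is proper over $Y$.
\end{enumerate}

\section{Semisimplicity}\label{section:semisimplicity}

In this section and the next, $X$ need not be symmetric.

\begin{lemma}\label{lemma:stalk}
Suppose that $Gx$ is closed. Let $y=\pi(x)$ and let $A$ be a maximal torus of $G_x$. Then $c\mapsto c(x)$ is an injection $(\pi_*\Q_{X/G})_y\to\HO^*(\pt/A)$.
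\end{lemma}
\begin{proof}
For $U$ as in (C1) we have $\HO^*_G(\pi^{-1}(U))=\HO^*_{G_x}(\Omega)=\HO^*(\pt/G_x)$. With rational coefficients this injects into $\HO^*(\pt/A)$, whether or not $G_x$ is connected.
\end{proof}

\begin{proposition}\label{proposition:purity}
The complex $\CH$ is pure of weight zero. It is a direct sum of shifted simple objects, with finitely many in each degree.
\end{proposition}
\begin{proof}
Fix $n$, and choose $g\colon X\times^GE\to Y$ so that $\CF=g_*\Q$ computes $\pi_*\Q_{X/G}$ in degrees $\leq n$. Since $X\times^GE$ is smooth, $\CF$ has weights $\geq0$.

The injection of Lemma~\ref{lemma:stalk} is pullback along the algebraic map $E/A\to g^{-1}(y)$, so it respects mixed Hodge structures. As $\HO^*(\pt/A)$ is pure, the ordinary truncation $\CF'$ of $\CF$ in degrees $\leq n$ has pure stalks of weight zero. By (C4), $\CF'$ has weights $\leq0$.

The cone of $\CF'\to\CF$ lies in ordinary degrees $>n$, hence in perverse degrees $>n$. Therefore $\pH^i(\CF)=\pH^i(\CF')$ is pure of weight $i$ for $i\leq n$. Now split the successive perverse truncations of $\pi_*\Q_{X/G}$ using (C4).
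\end{proof}

For a bounded below complex $\CF$ with such a decomposition, write $\CF=\bigoplus_Z\CF^Z$, where $\CF^Z$ collects the simple summands whose support is the irreducible closed subset $Z$.

\begin{lemma}\label{lemma:generic}
Let $\CF,\CG$ be two such complexes and let $y\in Z$ be very general.
\begin{enumerate}
 \item The subspace $(\CF^Z)_y\subset\CF_y$ consists exactly of the germs supported on $Z$.
 \item If $(\CF^Z)_y=0$ then $\CF^Z=0$. A morphism $\CF^Z\to\CG^Z$ which is bijective on the stalks at $y$ is an isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $i$ be the inclusion of $Z$. The germs supported on $Z$ form the image of $(i^!\CF)_y\to\CF_y$. So for (1) we may take $\CF$ simple and in degree $0$, with support $Z'$. If $Z'=Z$, this map is bijective. If $Z\not\subset Z'$, then $\CF_y=0$. If $Z\subsetneq Z'$, the support and cosupport conditions for intersection complexes put $\CF_y$ in degrees $<-\dim Z$ and $(i^!\CF)_y$ in degrees $>-\dim Z$, so the map is zero.

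For (2), $\pH^j(\CF^Z)$ is the intermediate extension of a local system whose fibre at $y$ is the part of $(\CF^Z)_y$ of degree $j-\dim Z$.
\end{proof}

\section{Partitions and supports}\label{section:partitions}

\subsection{Partitions and tori}\label{subsection:tori}
Embed $X$ equivariantly in a representation. Looking at weights, we see that $\SP$ is finite, and that a generic cocharacter of a subtorus $A\subset T$ has fixed locus $X^A$ and centralizer $Z_G(A)$. Thus each component of $X^A$, paired with $Z_G(A)$, is a partition.

A cocharacter defining $\sigma$ factors through $A_\sigma\subset T$. Hence $L_\sigma=Z_G(A_\sigma)$, and $X_\sigma$ is a component of $X^{A_\sigma}$; it is smooth and irreducible. For $g\in G$, write $g\sigma=\tau$ if $gA_\sigma g^{-1}=A_\tau$ and $gX_\sigma=X_\tau$. In that case $T$ and $g^{-1}Tg$ are maximal tori of $L_\sigma$, so $gL_\sigma$ meets $N_G(T)$. It follows that $\sigma$ and $\tau$ are $W$-conjugate, and that
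\[
 W_\sigma=N_\sigma/L_\sigma,\qquad\text{where } N_\sigma=\{g\in G\mid g\sigma=\sigma\}.
\]
The group $W_\sigma$ acts on $S_\sigma$, and on $Y_\sigma$ over $Y$. By (C2), the map $\imath_\sigma$ is finite, and every closed $G$-orbit lying over $Z_\sigma$ meets $X_\sigma$.

Write $\tau\preceq\sigma$ if $X_\tau\subset X_\sigma$ and $L_\tau\subset L_\sigma$. This implies $A_\sigma\subset A_\tau$, with equality only for $\tau=\sigma$. The first paragraph, applied to tori containing $A_\sigma$, shows that the partitions of $(X_\sigma,L_\sigma)$ are exactly the $\tau\preceq\sigma$.

\subsection{Stable points}
The stable points of $X_\sigma$ are the stable points of geometric invariant theory for $L_\sigma/A_\sigma$. They form the preimage of an open subset $Y_\sigma^{\st}\subset Y_\sigma$, over which the fibres are single orbits. If it is nonempty, $Y_\sigma^{\st}$ has dimension $d_\sigma+a_\sigma$, and it has finite quotient singularities by (C1).

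\begin{lemma}\label{lemma:stable}
\begin{enumerate}
 \item A point $x\in X_\sigma$ is stable if and only if $Gx$ is closed and $A_\sigma$ is a maximal torus of $G_x$.
 \item Every point of $Y$ is the image of a stable point of some $X_\sigma$.
 \item If $x\in X_\sigma$ is stable, then $X_\sigma\cap\pi^{-1}(\pi(x))=N_\sigma x$.
 \item Two stable partitions with $Z_\sigma=Z_\tau$ are $W$-conjugate.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Use (C2), and the fact that a torus in a reductive group is maximal exactly when it has finite index in its centralizer.

(2) Choose $x$ in the closed orbit over the given point so that a maximal torus $A$ of $G_x$ lies in $T$. The component of $X^A$ through $x$ gives a partition $\sigma$ with $A\subset A_\sigma\subset G_x$. Hence $A_\sigma=A$.

(3) and (4). Let $x\in X_\sigma$ be stable. Suppose that $a_\tau\geq a_\sigma$ and $x'=gx\in X_\tau$. Then $A_\tau$ and $gA_\sigma g^{-1}$ are maximal tori of $G_{x'}$. After multiplying $g$ by an element of $G_{x'}$, they are equal. Now $gX_\sigma$ is the component of $X^{A_\tau}$ through $x'$, so $g\sigma=\tau$. This proves (4), where we may assume $a_\tau\geq a_\sigma$. Taking $\tau=\sigma$ and using (C2), we also see that every closed $L_\sigma$-orbit in $X_\sigma\cap\pi^{-1}(\pi(x))$ lies in $N_\sigma x$. Such an orbit is stable, so it is a whole fibre of $\pi_\sigma$. This proves (3).
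\end{proof}

\subsection{The supports}
\begin{proposition}\label{proposition:supports}
If $\CH^Z\neq0$, then $Z=Z_\sigma$ for a stable partition $\sigma$.
\end{proposition}
\begin{proof}
Take $y\in Z$ very general, and write $y=\pi(x)$ with $x\in X_\sigma$ stable. Since $\SP$ is finite, $y\in Z_\sigma$ forces $Z\subset Z_\sigma$. By Lemma~\ref{lemma:generic} there is a nonzero germ $c\in\CH_y$ supported on $Z$, and $c(x)\neq0$ in $S_\sigma$ by Lemma~\ref{lemma:stalk}. As $A_\sigma$ acts trivially on $X_\sigma$, we have $c(z)=c(x)\neq0$ for all $z\in X_\sigma$ near $x$. These points therefore lie over $Z$. They are Zariski dense in $X_\sigma$, so $Z_\sigma\subset Z$.
\end{proof}

\section{Parabolic induction}\label{section:induction}

From now on $X$ is symmetric. In this section and the next we fix a partition $\sigma$ and a cocharacter $\lambda$ defining it, and we abbreviate $A=A_\sigma$, $L=L_\sigma$, $S=S_\sigma$.

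\subsection{The character}
The representation $T_zX$ of $A$ does not depend on $z\in X_\sigma$, because $X_\sigma$ is connected. It is self-dual, since by (C2) we can choose $z$ with closed $G$-orbit. The cocharacter $\lambda$ pairs nontrivially with every nonzero $A$-weight of $T_zX$ and of $\Fg$. Put
\[
 k_\sigma=\frac{e\bigl((T_zX)^{\lambda<0}\bigr)}{e\bigl(\Fg^{\lambda<0}\bigr)}\in\operatorname{Frac}(S).
\]
Then $k_\sigma^2=\pm e(T_zX)/e(\Fg)$ is $W_\sigma$-invariant. Hence $w(k_\sigma)=\varepsilon_\sigma(w)k_\sigma$ for a character $\varepsilon_\sigma\colon W_\sigma\to\{\pm1\}$. Another choice of $\lambda$ changes $k_\sigma$ at most by a sign.

\subsection{The induction morphism}
Let $P=G^{\lambda\geq0}$, and let $X^+$ be the set of points whose limit under $\lambda(t)$, as $t\to0$, exists and lies in $X_\sigma$. It is smooth \cite{BB73}, and it is closed because $X$ is affine. So $\widetilde X=G\times^PX^+$ is smooth, and the map $p\colon\widetilde X\to X$, $[g,z]\mapsto gz$, is proper. Taking limits gives a map $q\colon\widetilde X/G=X^+/P\to X_\sigma/L$ over $Y$. By self-duality, $\dim X-\dim\widetilde X=(d-d_\sigma)/2$. Pullback followed by the Gysin map therefore defines
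\[
 \Ind_\sigma=p_*q^*\colon(\imath_\sigma)_*\CH_\sigma\longrightarrow\CH .
\]

\begin{proposition}\label{proposition:formula}
Let $x\in X_\sigma$ be stable, let $y=\pi(x)$, and let $b\in((\imath_\sigma)_*\CH_\sigma)_y$. Then
\[
 (\Ind_\sigma b)(x)=\sum_{w\in W_\sigma}w\bigl(k_\sigma\, b(\dot w^{-1}x)\bigr),
\]
where $\dot w\in N_\sigma$ is a lift of $w$.
\end{proposition}
\begin{proof}
We first find the $A$-fixed points $[g,z]$ of $p^{-1}(x)$. For such a point, the torus $A'=g^{-1}Ag$ lies in $P$ and fixes $z$. Changing the representative $(g,z)$, we may assume $A'\subset L$. Then $A'$ commutes with $A$, and so it fixes $z_0=\lim_{t\to0}\lambda(t)z\in X_\sigma$. Since $Gx$ is closed, it contains $z_0$. Thus $A$ and $A'$ are commuting maximal tori of $G_{z_0}$, and $A'=A$. It follows that $z=z_0$, and that $gX_\sigma$ is the component of $X^A$ through $x$. So $g\in N_\sigma$. As $N_G(A)\cap P=L$, the fixed points are exactly the distinct points $[\dot w,\dot w^{-1}x]$, $w\in W_\sigma$.

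For $z\in X_\sigma$, the tangent space of $\widetilde X$ at $[1,z]$ is $\Fg^{\lambda<0}\oplus(T_zX)^{\lambda\geq0}$, whose $A$-invariant part is $T_zX_\sigma$. Hence $\widetilde X^A\to X^A$ is a local isomorphism at $[1,z]$. At this point the ratio of Euler classes in (C5) is $k_\sigma$, and $q^*b$ restricts to $b(z)$. Take $z=\dot w^{-1}x$, translate by $\dot w$, and apply (C5).
\end{proof}

\section{Divisibility of supported classes}\label{section:divisibility}

\begin{proposition}\label{proposition:divisibility}
Let $x\in X_\sigma$ be stable and let $y=\pi(x)$. If $c\in\CH_y$ is supported on $Z_\sigma$, then $c(x)\in k_\sigma S$.
\end{proposition}
\begin{proof}
Put $H=G_x$ and $V=T_xX/T_x(Gx)$. As representations of $A$, we have $T_xX\cong V\oplus\Fg/\Fh$. So $V$ is self-dual and $k_\sigma=e(V^{\lambda<0})/e(\Fh^{\lambda<0})$. Choose $U$ and $\Omega\subset V$ as in (C1), so that $c$ is defined over $U$ and vanishes over $U\smallsetminus Z_\sigma$. We regard $\Omega$ as a subset of $X$.

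Let $\beta$ be a primitive character of $A$. Put $B=\ker\beta$ and $H'=Z_{H^\circ}(B)$, a connected reductive group with maximal torus $A$. Write
\[
 V^B=V_-\oplus V^A\oplus V_+,
\]
where the weights of $V_+$, resp.\ $V_-$, are positive, resp.\ negative, multiples of $\beta$. Set $m=\dim V_+=\dim V_-$, and let $r\in\{0,1\}$ be the number of positive roots of $H'$. The exponent of $\beta$ in $k_\sigma$ is $m-r$. Since $S$ is factorial, it is enough to prove that $\beta^{m-r}$ divides $c(x)$ whenever $m>r$.

Each subspace $V^A\oplus V_\pm$ has codimension $m$ in $V^B$. It is preserved by a Borel subgroup of $H'$, which has codimension $r$ in $H'$. Therefore
\[
 D=H'\cdot(V^A\oplus V_+)\ \cup\ H'\cdot(V^A\oplus V_-)
\]
is closed and has codimension at least $m-r$ in $V^B$.

\emph{Claim: no point $v\in\Omega^B\smallsetminus D$ lies over $Z_\sigma$.} By (C3), there are $h\in H'$ and a cocharacter $\mu$ of $A$ such that $\lim_{t\to0}\mu(t)hv$ exists and has a closed $H'$-orbit. As $v\notin D$, we must have $\langle\mu,\beta\rangle=0$. So $\mu$ acts trivially on $V^B$, and $H'v$ is itself closed. By (C2) the orbit $Hv$ is closed, and hence so is $Gv$. If $\pi(v)\in Z_\sigma$, then $Gv$ meets $X_\sigma$, so $H_v=G_v$ contains a torus of dimension $\dim A$. A maximal torus of $H_v$ containing $B$ is then a maximal torus of $H'$, and so is $H'$-conjugate to $A$. This gives $v\in H'\cdot V^A\subset D$, a contradiction.

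The set $\Omega^B$ is star-shaped, so the restriction of $c$ to $\HO^*_A(\Omega^B)=S$ is $c(x)$. By the claim, $c(x)$ lies in the kernel of $S\to\HO^*_A(\Omega^B\smallsetminus D)$. Split $A=B\times\Gm$ with $\beta$ the second projection. Since $B$ acts trivially on $\Omega^B$, this map is obtained by tensoring
\[
 \Q[\beta]=\HO^*_{\Gm}(\Omega^B)\longrightarrow\HO^*_{\Gm}(\Omega^B\smallsetminus D)
\]
with $\HO^*(\pt/B)$. By the codimension bound, the displayed map is injective in degrees $<2(m-r)$. Hence $\beta^{m-r}$ divides $c(x)$.
\end{proof}

\section{Sheafified cohomological integrality}\label{section:integrality}

\subsection{The BPS sheaf}
Let $\sigma$ be stable. Since $A_\sigma$ is central in $L_\sigma$, restriction of rational characters $X^*(L_\sigma)_\Q\to X^*(A_\sigma)_\Q$ is surjective. Choose any linear section. Through first Chern classes it gives a ring homomorphism $S_\sigma\to\HO^*(\pt/L_\sigma)$, hence an action of $S_\sigma$ on $\CH_\sigma$.

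Acting on the unit class gives a morphism $\Q_{Y_\sigma}\otimes S_\sigma\to(\pi_\sigma)_*\Q_{X_\sigma/L_\sigma}$. It is an isomorphism over $Y_\sigma^{\st}$, because on stalks its composite with the injection of Lemma~\ref{lemma:stalk} is the identity of $S_\sigma$. As $Y_\sigma^{\st}$ is rationally smooth of dimension $d_\sigma+a_\sigma$, this says that $\CH_\sigma\cong\CP_\sigma\otimes S_\sigma$ over $Y_\sigma^{\st}$.

By Proposition~\ref{proposition:purity}, the summand of $\CH_\sigma$ of degree $a_\sigma$ and strict support $Y_\sigma$ is therefore $\CP_\sigma$. We fix its inclusion, normalized to send $1$ to $1$ over $Y_\sigma^{\st}$. The action of $S_\sigma$ extends it to a morphism $\CP_\sigma\otimes S_\sigma\to\CH_\sigma$. The intersection complex is naturally $W_\sigma$-equivariant, so we obtain
\[
 \Phi_\sigma\colon\CK_\sigma\coloneqq\bigl((\imath_\sigma)_*\CP_\sigma\otimes S_\sigma\bigr)^{\varepsilon_\sigma}\longrightarrow(\imath_\sigma)_*\CH_\sigma\xrightarrow{\ \Ind_\sigma\ }\CH .
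\]
Since $\imath_\sigma$ is finite, $\CK_\sigma$ is a sum of shifted simple objects, all with support $Z_\sigma$. If $\sigma$ is not stable, we put $\CK_\sigma=0$.

\subsection{The integrality isomorphism}
\begin{theorem}\label{theorem:main}
For any choice of representatives, $\sum\Phi_\sigma\colon\bigoplus_{\sigma\in\SP/W}\CK_\sigma\to\CH$ is an isomorphism.
\end{theorem}
\begin{proof}
By Proposition~\ref{proposition:supports} and Lemma~\ref{lemma:stable}(4), $\CH=\bigoplus\CH^{Z_\sigma}$, where $\sigma$ runs over the stable partitions modulo $W$. On perverse cohomology, there are no nonzero maps between summands with different strict supports. So it suffices to show that each component $\CK_\sigma\to\CH^{Z_\sigma}$ is an isomorphism. By Lemma~\ref{lemma:generic}, we must check that for very general $y\in Z_\sigma$, the map $\Phi_\sigma$ identifies $(\CK_\sigma)_y$ with the space of germs in $\CH_y$ supported on $Z_\sigma$.

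Such a $y$ is the image of a stable point of $X_\sigma$. By Lemma~\ref{lemma:stable}(3), all points of $O=X_\sigma\cap\pi^{-1}(y)$ are stable. Hence $(\CK_\sigma)_y$ is the space of functions $b\colon O\to S_\sigma$ satisfying
\begin{equation}\label{equation:equivariance}
 b(nz)=\varepsilon_\sigma(n)\,n(b(z))\qquad(n\in N_\sigma,\ z\in O).
\end{equation}
For such a function, all the terms in Proposition~\ref{proposition:formula} are equal, and
\[
 (\Phi_\sigma b)(z)=|W_\sigma|\,k_\sigma\,b(z)\qquad(z\in O).
\]
So $\Phi_\sigma$ is injective on the stalk. Its image consists of germs supported on $Z_\sigma$, because $\CK_\sigma$ vanishes outside $Z_\sigma$.

Conversely, let $c\in\CH_y$ be supported on $Z_\sigma$. By Proposition~\ref{proposition:divisibility}, the function $b(z)=c(z)/(|W_\sigma|k_\sigma)$ takes values in $S_\sigma$. It satisfies \eqref{equation:equivariance}, since the $G$-equivariant class $c$ satisfies $c(nz)=n(c(z))$. Finally, $\Phi_\sigma b=c$ by Lemma~\ref{lemma:stalk}.
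\end{proof}

\begin{corollary}\label{corollary:lowest}
For every partition $\sigma$, the $L_\sigma$-variety $X_\sigma$ is symmetric, and the part of $\CH_\sigma$ in degrees $\leq a_\sigma$ is $\CP_\sigma$.
\end{corollary}
\begin{proof}
If $x\in X_\sigma$ has a closed $L_\sigma$-orbit, then $Gx$ is closed by (C2). So $T_xX$ is self-dual for a maximal torus of $(L_\sigma)_x$, and so is $T_xX_\sigma=(T_xX)^{A_\sigma}$. Now apply Theorem~\ref{theorem:main} to $(X_\sigma,L_\sigma)$. The term indexed by $\sigma$ is $\CP_\sigma\otimes S_\sigma$. The term indexed by $\tau\prec\sigma$ lies in degrees $\geq a_\tau>a_\sigma$.
\end{proof}

In particular, $\CP_\sigma\subset\CH_\sigma$ is canonical and is preserved by $W_\sigma$. The induced equivariant structure is the natural one, since the unit class is invariant.

\subsection{Uniqueness}
Among subobjects of the $\CH_\sigma$, uniqueness follows by cancellation, as in the first part of the proof below. The second part is needed only if a competing family is allowed to carry arbitrary equivariant structures.

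\begin{proposition}\label{proposition:uniqueness}
For each $\sigma\in\SP$, let $\CQ_\sigma$ be a $W_\sigma$-equivariant cohomologically graded monodromic mixed Hodge module on $Y_\sigma$. Suppose that for each pair $(X_\sigma,L_\sigma)$ and any choice of representatives, there is an isomorphism of the form \eqref{equation:main} with $\CQ$ in place of $\CP$. Then $\CQ_\sigma\cong\CP_\sigma$ as graded objects, for all $\sigma$.
\end{proposition}
\begin{proof}
We argue by induction on $\sigma$. Let $\CK_{\tau,\sigma}$ and $\CK'_{\tau,\sigma}$ be the terms indexed by $\tau\prec\sigma$ in the decompositions of $\CH_\sigma$ built from $\CP$ and from $\CQ$. Then
\begin{equation}\label{equation:two}
 (\CQ_\sigma\otimes S_\sigma)\oplus\bigoplus_\tau\CK'_{\tau,\sigma}\ \cong\ (\CP_\sigma\otimes S_\sigma)\oplus\bigoplus_\tau\CK_{\tau,\sigma}.
\end{equation}
Both sides are semisimple, bounded below, and of finite length in each degree. By counting multiplicities, it suffices to show that $\CK'_{\tau,\sigma}\cong\CK_{\tau,\sigma}$. By induction $\CQ_\tau\cong\CP_\tau$, so we may take $\tau$ stable. Since $\operatorname{End}(\CP_\tau)=\Q$, the two equivariant structures differ by a character $\chi\colon W_\tau\to\{\pm1\}$. If $\CQ_\tau$ is a subobject of $\CH_\tau$ with the induced action, then $\chi=1$ by Corollary~\ref{corollary:lowest}, and we are done.

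In general, let $Z$ be the image of $Y_\tau$ in $Y_\sigma$. By Lemma~\ref{lemma:stable}(4), the part of \eqref{equation:two} with strict support $Z$ reads
\begin{equation}\label{equation:defect}
 (\CQ_\sigma^Z\otimes S_\sigma)\oplus\CK'_{\tau,\sigma}\cong\CK_{\tau,\sigma}.
\end{equation}
We show that $\CQ_\sigma^Z=0$. Fix a very general $x\in X_\tau$. For $\tau\preceq\rho\preceq\sigma$, let $\Gamma_\rho$ be the stabilizer of $L_\tau x$ in $(N_\tau\cap L_\rho)/L_\tau$. The sign character of $\tau$ computed in $(X_\rho,L_\rho)$ is the restriction of $\varepsilon_\tau$. Indeed, the remaining factors of $k_\tau$ are, up to sign, the weights which are negative on a cocharacter defining $\rho$, and $N_\tau\cap L_\rho$ permutes these. So by \eqref{equation:equivariance} and Lemma~\ref{lemma:stable}(3), the stalks of $\CK_{\tau,\rho}$ and $\CK'_{\tau,\rho}$ at the image of $x$ are the isotypic components of $S_\tau$ for the characters $\varepsilon_\tau$ and $\varepsilon_\tau\chi$ of $\Gamma_\rho$. By Molien's formula, their Hilbert series differ by $\Delta_\rho/|\Gamma_\rho|$, where
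\[
 \Delta_\rho(t)=\sum_{w\in\Gamma_\rho}\frac{\varepsilon_\tau(w)(1-\chi(w))}{\det\bigl(1-tw\mid X^*(A_\tau)_\Q\bigr)}.
\]
By \eqref{equation:defect}, the series $F(t)=(1-t)^{a_\sigma}\Delta_\sigma(t)/|\Gamma_\sigma|$ is, up to a shift, the Hilbert series of the generic stalk of $\CQ_\sigma^Z$. For $\tau\prec\rho\prec\sigma$, the same reasoning and $\CQ_\rho\cong\CP_\rho$ give $\Delta_\rho=0$. Also $\Delta_\tau=0$, as $\Gamma_\tau$ is trivial.

For $w\in\Gamma_\sigma$, let $\rho(w)$ be the partition given by the torus $(A_\tau^w)^\circ$ and the component of its fixed locus containing $X_\tau$. Then $w\in\Gamma_\rho$ if and only if $\rho(w)\preceq\rho$. By M\"obius inversion, $\Delta_\sigma$ is therefore the sum of its terms with $\rho(w)=\sigma$. For these $w$, the eigenvalue $1$ has multiplicity exactly $a_\sigma<a_\tau$. Hence $F$ is a rational function which vanishes at infinity and whose poles are roots of unity other than $1$. Its Taylor coefficients are nonnegative integers, and letting $t\to1^-$ shows that their sum is finite. So $F$ is a polynomial, and therefore $F=0$.
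\end{proof}

\section{Sheafified cohomological integrality with an invariant function}\label{section:critical}

The following lemma is a special case of results of \cite{Hen24b,Kin24}. We give a direct proof.

\begin{lemma}\label{lemma:vanishing}
The natural morphism $\varphi^p_f\pi_*\Q_{X/G}\to\pi_*\varphi^p_f\Q_{X/G}$ is an isomorphism.
\end{lemma}
\begin{proof}
We work with the underlying sheaves. On $X$ or on $Y$, let $i$ and $j$ be the inclusions of $\{\operatorname{Re}f\geq0\}$ and $\{\operatorname{Re}f>0\}$. Let $\mathsf C(\CF)$ be the cone of $i_*i^*\CF\to j_*j^*\CF$. Its restriction to $f^{-1}(0)$ is $\varphi^p_f\CF[1]$ \cite[Exercise~VIII.13]{KS90}.

The functor $\pi_*$ commutes with $j_*j^*$. The map $i_*i^*\pi_*\Q\to\pi_*i_*i^*\Q$ is also an isomorphism. Indeed, by (C6) and proper base change, both stalks at a point $y$ with $\operatorname{Re}f(y)\geq0$ are $\HO^*_K(R\cap\pi^{-1}(y))$. Hence $\mathsf C(\pi_*\Q)\cong\pi_*\mathsf C(\Q)$.

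As $X$ is smooth, $\mathsf C(\Q)$ is supported on the critical locus of $f$, which lies in finitely many fibres of $f$. It is thus the direct sum of its restrictions to these fibres, and so restricting it to $f^{-1}(0)$ commutes with $\pi_*$.
\end{proof}

\begin{theorem}\label{theorem:critical}
Applying $\varphi^p_f$ to \eqref{equation:main} gives the isomorphism \eqref{equation:critical}.
\end{theorem}
\begin{proof}
The functor $\varphi^p_f$ is exact, and it commutes with the finite direct images $(\imath_\sigma)_*$ and with isotypic components. This identifies the source. Lemma~\ref{lemma:vanishing} identifies the target.
\end{proof}

\appendix
\section{An example}

Let $G=\mathrm{SL}_2$ act on $X=(\C^2)^n$ with $n\geq2$. This representation is symmetric, and it is not orthogonal when $n$ is odd. There are two partitions, $(X,G)$ and $\sigma=(\{0\},T)$, and both are stable. We have $S_\sigma=\Q[\beta]$, $k_\sigma=\pm\frac12\beta^{n-1}$, and the stalk of $\CH$ at the origin is $\Q[\beta^2]$. The summand supported at the origin consists of the even polynomials divisible by $\beta^{n-1}$. The quotient, of dimension $\lfloor n/2\rfloor$, is the stalk of $\IC(Y)$ at the vertex of the cone $Y$ over $\mathrm{Gr}(2,n)$. This agrees with the computation by primitive cohomology in \cite[Appendix~B]{Hen24b}.

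\begin{thebibliography}{BDIKP25}

\bibitem[AB84]{AB84} M.~F. Atiyah and R.~Bott, \emph{The moment map and equivariant cohomology}, Topology \textbf{23} (1984).

\bibitem[BB73]{BB73} A.~Bia{\l}ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. \textbf{98} (1973).

\bibitem[BDIKP25]{BDIKP25} C.~Bu, B.~Davison, A.~Ib\'a\~nez N\'u\~nez, T.~Kinjo and T.~P\u adurariu, \emph{Cohomology of symmetric stacks}, arXiv:2502.04253.

\bibitem[CS74]{CS74} T.~Chang and T.~Skjelbred, \emph{The topological Schur lemma and related results}, Ann. of Math. \textbf{100} (1974).

\bibitem[dCM05]{dCM05} M.~A. de Cataldo and L.~Migliorini, \emph{The Hodge theory of algebraic maps}, Ann. Sci. \'Ecole Norm. Sup. \textbf{38} (2005).

\bibitem[DM20]{DM20} B.~Davison and S.~Meinhardt, \emph{Cohomological Donaldson--Thomas theory of a quiver with potential, and quantum enveloping algebras}, Invent. Math. \textbf{221} (2020).

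\bibitem[Efi12]{Efi12} A.~I. Efimov, \emph{Cohomological Hall algebra of a symmetric quiver}, Compos. Math. \textbf{148} (2012).

\bibitem[Hen24a]{Hen24a} L.~Hennecart, \emph{Cohomological integrality for weakly symmetric representations of reductive groups}, arXiv:2406.09218.

\bibitem[Hen24b]{Hen24b} L.~Hennecart, \emph{Cohomological integrality for symmetric quotient stacks}, arXiv:2408.15786.

\bibitem[HK25]{HK25} L.~Hennecart and T.~Kinjo, \emph{The BPS decomposition theorem}, arXiv:2509.21298.

\bibitem[Kem78]{Kem78} G.~R. Kempf, \emph{Instability in invariant theory}, Ann. of Math. \textbf{108} (1978).

\bibitem[Kie04]{Kie04} Y.-H. Kiem, \emph{Intersection cohomology of quotients of nonsingular varieties}, Invent. Math. \textbf{155} (2004).

\bibitem[Kin24]{Kin24} T.~Kinjo, \emph{Decomposition theorem for good moduli morphisms}, arXiv:2407.06160.

\bibitem[KS90]{KS90} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

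\bibitem[KS11]{KS11} M.~Kontsevich and Y.~Soibelman, \emph{Cohomological Hall algebra, exponential Hodge structures and motivic Donaldson--Thomas invariants}, Commun. Number Theory Phys. \textbf{5} (2011).

\bibitem[Lun73]{Lun73} D.~Luna, \emph{Slices \'etales}, Bull. Soc. Math. France, M\'em. \textbf{33} (1973).

\bibitem[Lun75]{Lun75} D.~Luna, \emph{Adh\'erences d'orbite et invariants}, Invent. Math. \textbf{29} (1975).

\bibitem[MR19]{MR19} S.~Meinhardt and M.~Reineke, \emph{Donaldson--Thomas invariants versus intersection cohomology of quiver moduli}, J. Reine Angew. Math. \textbf{754} (2019).

\bibitem[Nee85]{Nee85} A.~Neeman, \emph{The topology of quotient varieties}, Ann. of Math. \textbf{122} (1985).

\bibitem[Pad21]{Pad21} T.~P\u adurariu, \emph{Noncommutative resolutions and intersection cohomology for quotient singularities}, arXiv:2103.06215.

\bibitem[Qui71]{Qui71} D.~Quillen, \emph{The spectrum of an equivariant cohomology ring: I}, Ann. of Math. \textbf{94} (1971).

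\bibitem[Sai90]{Sai90} M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990).

\bibitem[Sch89]{Sch89} G.~W. Schwarz, \emph{The topology of algebraic quotients}, in: Topological methods in algebraic transformation groups, Progr. Math. \textbf{80}, Birkh\"auser, 1989.

\end{thebibliography}
\end{document}
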